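\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assume}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bs}{\boldsymbol}

\title[Walsh spider diffusions as time changes: a short proof]{A short proof of the
time change representation of Walsh spider diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

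\begin{document}

\begin{abstract}
Bayraktar, Zhang and Zhang showed that a Walsh spider diffusion is a time change of
independent reflecting diffusions, one for each edge, and that the time change is
determined by balancing their local times. We give a short proof, in which the time
change minimizes a convex function on a simplex and the Markov property and the
generator come from a single martingale. The proof needs no excursion theory, no
multi-parameter Markov property and no recurrence assumption.
\end{abstract}

\maketitle

\section{Introduction}

A Walsh spider diffusion lives on finitely many edges joined at one vertex. Along an
edge it is an ordinary diffusion, and its excursions from the vertex are shared among
the edges according to fixed weights $\alpha_1,\dots,\alpha_N$. The first example is
due to Walsh \cite{Wa78}. Such processes have since been obtained from resolvents
\cite{Ro83}, excursions \cite{Sa86}, semigroups \cite{BPY89,FW93} and martingale
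problems \cite{BPY89,MO23}. Bayraktar, Zhang and Zhang \cite{BZZ} found a pathwise
construction: put independent reflecting diffusions $Y_1,\dots,Y_N$ on the edges, and
divide the running time among them so that their local times at the vertex stay
proportional to the weights.

In this paper we give a simpler proof of their theorem; see Theorem~\ref{thm}. The
proof in \cite{BZZ} builds the time change from inverse local times and Poisson
processes of excursions. It then approximates the time change by priority schemes,
proves its time homogeneity, establishes the right continuity and the strong Markov
property of the multi-parameter model, and computes the generator from downcrossings.
We replace these steps by three observations. First, the balance equations are the
first order conditions of a minimization problem on a simplex. Second, they can be
tested on a box $[\bs 0,\bs s]$ by watching each $Y_i$ up to time $s_i$, so their
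solution is a stopping point. Third, when the It\^o formulas of the $Y_i$ are read at
this stopping point and added, the local times cancel. What remains is a martingale,
and it gives the strong Markov property and the generator together.

The only process-specific inputs concern a single reflecting diffusion on an interval.
In particular, the existence of the Walsh semigroup, which \cite{BZZ} takes from
\cite{FW93}, is proved here. The recurrence hypothesis of \cite{BZZ} turns out to be
unnecessary. Also, the uniqueness argument written in \cite{BZZ} concerns the solution
of the balance equations, and we add the proof that no other time change produces the
Walsh diffusion.

The closest earlier work is \cite{BZZ}, to which we owe the statement and the comparison
\eqref{eq:compare} below. It continues the work on continuous time bandits in
\cite{Ma87,KM98} and the two-parameter construction of variably skewed Brownian motion in
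\cite{BBKM00}. For Brownian motion on infinite edges, the representation has been taken
up by Bobrowski and Pilipenko \cite{BP25}, who also work with the martingale
characterization of \cite{BPY89}, and applied to perturbed random walks in \cite{Pi26}.
We claim no novelty for the martingale point of view. Treating multi-parameter time
changes by optional sampling and martingale problems is Kurtz's method
\cite{Ku80a,Ku80b}, and the passage from martingales to the Markov property by Laplace
transforms is standard \cite[Section 4.4]{EK86}. The function that we minimize is
borrowed from the theory of traffic equilibria \cite{BMW56}.

Section~\ref{sec2} fixes the setting and states the theorem, and Section~\ref{sec3}
proves it.

\section{Preliminaries and main result}\label{sec2}

For $i=1,\dots,N$ let $I_i$ be $[0,\infty)$ or $[0,l_i]$ with $l_i>0$. Conditions at
$l_i$ are void when $I_i$ is unbounded. We realize the star shaped graph $\Gamma$ as the
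set of points of $I_1\times\dots\times I_N$ with at most one nonzero coordinate, so its
vertex is $v=\bs 0$. The restriction of $f:\Gamma\to\R$ to the $i$-th edge is a function
$f_i$ on $I_i$. The symbol $\cC_0$ denotes continuous functions vanishing at infinity.
Fix positive weights $\alpha_i$ with sum $1$, and let
$\cL_iw=\frac12\sigma_i^2w''+b_iw'$ on $I_i$.

\begin{assume}\label{assume}
Each $b_i$ and $\sigma_i$ is bounded and Lipschitz, and $\inf\sigma_i^2>0$.
\end{assume}

This is part (i) of \cite[Assumption 2.1]{BZZ}. We do not impose part (ii), which is
recurrence. Define $A$ by $(Af)_i=\cL_if_i$ on the domain
\[
\cD:=\Big\{f\in\cC_0(\Gamma):\ f_i\in\cC^2(I_i),\ f_i'(l_i)=0\text{ for all }i,\quad
Af\in\cC_0(\Gamma),\quad \sum_i\alpha_if_i'(0)=0\Big\}.
\]
The condition $Af\in\cC_0(\Gamma)$ includes that $\cL_if_i(0)$ does not depend on $i$.
The domain $\cD(A)$ used in \cite{BZZ} consists of those $f\in\cD$ for which every $f_i$
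is smooth. A Feller semigroup is a strongly continuous semigroup of positive
contractions of $\cC_0(\Gamma)$.

\begin{definition}\label{def:diffusion}
A continuous $\Gamma$-valued process $X$, adapted to a filtration $(\cH_t)$, is a
\emph{diffusion with generator $(A,\cD(A))$} if there is a Feller semigroup $(P_t)$,
whose generator extends $(A,\cD(A))$, such that
\begin{equation}\label{eq:markov}
\E\big[g(X(\tau+t))\,\big|\,\cH_{\tau+}\big]=P_tg(X(\tau))
\end{equation}
for all $g\in\cC_0(\Gamma)$, $t\ge0$ and finite stopping times $\tau$ of $(\cH_{t+})$.
\end{definition}

Lemma~\ref{lem:generator} will show that there is exactly one such semigroup, and that
its generator is $(A,\cD)$, the closure of $(A,\cD(A))$.

Fix $x^0=(y_1^0,\dots,y_N^0)\in\Gamma$. For each $i$, on a space
$(\Omega^i,\cF^i,(\cF^i_s),\P^i)$ satisfying the usual conditions, let $Y_i$ be the
reflecting diffusion on $I_i$ with generator $\cL_i$ started at $y_i^0$. That is,
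\[
Y_i(s)=y_i^0+\int_0^s\sigma_i(Y_i)\,dW_i+\int_0^sb_i(Y_i)\,dr+K_i(s)-\overline K_i(s),
\]
where $W_i$ is an $(\cF^i_s)$-Brownian motion, and the continuous adapted nondecreasing
processes $K_i$ and $\overline K_i$ start at $0$ and grow only on $\{Y_i=0\}$ and
$\{Y_i=l_i\}$, respectively. Let $L^i$ be the semimartingale local time of $Y_i$ at $0$,
as in \cite[Chapter VI]{RY99}. By the occupation times formula $Y_i$ spends no time at
$0$, so Tanaka's formula for $Y_i=Y_i^+$ gives $K_i=\frac12L^i$.

We record two standard facts about one edge. Let
\[
E_i:=\{w\in\cC^2(I_i):\ w,\cL_iw\in\cC_0(I_i),\ w'(l_i)=0\}.
\]
For $w\in E_i$, the derivatives $w'$ and $w''$ also vanish at infinity. Indeed,
$|w''|\le C(|\cL_iw|+|w'|)$ for a constant $C$, and on an interval of length
$\delta=1/(2C)$ we have $\sup|w'|\le2\delta^{-1}\sup|w|+\delta\sup|w''|$. The first fact
is It\^o's formula: for $w\in E_i$,
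\begin{equation}\label{eq:ito}
M_i^w(s):=w(Y_i(s))-w(y_i^0)-\int_0^s\cL_iw(Y_i)\,dr-\tfrac12w'(0)L^i(s)
=\int_0^s(\sigma_iw')(Y_i)\,dW_i
\end{equation}
is a martingale. The second is that $\cL_i$ on $\{w\in E_i:w'(0)=0\}$ generates a Feller
semigroup on $\cC_0(I_i)$; see \cite[Chapter 8, Theorem 1.1 and Corollary 1.2]{EK86},
noting that under Assumption~\ref{assume} finite end points are regular and $\infty$ is
natural. We use it in the following form: for $\lambda>0$ and $h\in\cC_0(I_i)$,
\begin{equation}\label{eq:neumann}
\text{there is $w\in E_i$ with }\ \lambda w-\cL_iw=h\ \text{ and }\ w'(0)=0.
\end{equation}

Let $(\Omega,\cF,\P)$ be the completed product of the $N$ spaces, and order $\R^N_+$
coordinatewise. For $\bs s\in\R_+^N$, put $\bs Y(\bs s)=(Y_1(s_1),\dots,Y_N(s_N))$, and
let $\cF_{\bs s}$ be generated by $\cF^1_{s_1}\otimes\dots\otimes\cF^N_{s_N}$ and the
$\P$-null sets.

\begin{definition}
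A random point $\bs\tau\in\R^N_+$ is a \emph{stopping point} if
$\{\bs\tau\le\bs s\}\in\cF_{\bs s}$ for all $\bs s$. In that case $\cF_{\bs\tau}$
consists of the $B\in\cF$ with $B\cap\{\bs\tau\le\bs s\}\in\cF_{\bs s}$ for all $\bs s$.
A \emph{random time change} is a family $(\bs T(t))_{t\ge0}$ of stopping points which is
almost surely continuous and nondecreasing in $t$, with $\bs T(0)=\bs 0$.
\end{definition}

It is immediate that $\cF_{\bs T(t)}$ increases with $t$. We can now state
\cite[Theorem 2.1]{BZZ}, with the recurrence hypothesis removed.

\begin{thm}\label{thm}
Under Assumption~\ref{assume} there is a random time change $\bs T$, unique up to
indistinguishability, for which
\[
X(t):=\big(Y_1(T_1(t)),\dots,Y_N(T_N(t))\big)
\]
is a diffusion on $\Gamma$ with filtration $(\cF_{\bs T(t)})$, starting point $x^0$ and
generator $(A,\cD(A))$. Moreover, almost surely, for every $t\ge0$ the point $\bs T(t)$
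is the only solution $\bs s\in\R^N_+$ of
\begin{equation}\label{eq:balance}
\sum_{i=1}^Ns_i=t,\qquad
\frac{L^1(s_1)}{\alpha_1}=\dots=\frac{L^N(s_N)}{\alpha_N}.
\end{equation}
\end{thm}

\begin{remark}
The normalization $\bs T(0)=\bs 0$ is implicit in \cite{BZZ}, where it follows from
\eqref{eq:balance}. Uniqueness requires it. For instance, if $N=1$, $Y_1$ is a
reflecting Brownian motion started at $0$, and $\tau$ is its first zero after time $1$,
then both $t\mapsto t$ and $t\mapsto\tau+t$ yield a reflecting Brownian motion started
at $0$.
\end{remark}

\section{Proof of the main result}\label{sec3}

We begin with a function that will serve twice, once for the time change and once for
the resolvent.

\begin{lemma}\label{lem:phi}
For each $i$ and $\lambda>0$ there is $\varphi_i\in E_i$ with
$\cL_i\varphi_i=\lambda\varphi_i$, $\varphi_i'(0)=-1$ and $\varphi_i(0)>0$.
\end{lemma}

\begin{proof}
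Take any $\chi\in E_i$ with $\chi'(0)=-1$, and let $\varphi_i=\chi+w$, where $w$ solves
\eqref{eq:neumann} with $h=\cL_i\chi-\lambda\chi$. Only the sign of $\varphi_i(0)$ needs
checking. If $\varphi_i(0)\le0$, then $\varphi_i$ attains a negative minimum at some
$y>0$. There $\varphi_i'(y)=0$ and $\varphi_i''(y)\ge0$, even if $y=l_i$. Hence
$\lambda\varphi_i(y)=\cL_i\varphi_i(y)\ge0$, a contradiction.
\end{proof}

Write $\Lambda_i:=L^i/\alpha_i$. Let $\Pi_i$ be the random set of values that
$\Lambda_i$ takes more than once, that is, the levels of its plateaus.

\begin{lemma}\label{lem:plateau}
Almost surely, the sets $\Pi_1,\dots,\Pi_N$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Fix $i\ne j$. Since $x^0\in\Gamma$, we may assume by symmetry that $y_i^0=0$. For
$c\ge0$ consider the stopping times
\[
\rho:=\inf\{s:\Lambda_i(s)\ge c\}\ \le\ \rho':=\inf\{s:\Lambda_i(s)>c\}.
\]
Each of them, when finite, is $0$ or lies in the support of $dL^i$, so $Y_i$ vanishes
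there. Take $\varphi_i$ with $\lambda=1$. By \eqref{eq:ito},
\[
e^{-s}\varphi_i(Y_i(s))+\frac12\int_0^se^{-r}\,dL^i(r)
=\varphi_i(0)+\int_0^se^{-r}(\sigma_i\varphi_i')(Y_i(r))\,dW_i(r)
\]
is an $L^2$-bounded martingale. As $L^i$ is constant between $\rho$ and $\rho'$,
optional stopping gives $\varphi_i(0)\,\E[e^{-\rho}-e^{-\rho'}]=0$, where
$e^{-\infty}=0$. So $\rho=\rho'$ almost surely, and $\P[c\in\Pi_i]=0$ for every $c\ge0$.

Every element of $\Pi_j$ equals $\Lambda_j(q)$ for some rational $q$. For each $q$, the
variable $\Lambda_j(q)$ is independent of $\Lambda_i$, so $\P[\Lambda_j(q)\in\Pi_i]=0$
by Fubini's theorem.
\end{proof}

From now on we discard the exceptional null set, which belongs to every $\cF_{\bs s}$.

\begin{prop}\label{prop:T}
\leavevmode
\begin{enumerate}[(i)]
\item For every $t\ge0$, the system \eqref{eq:balance} has exactly one solution
$\bs T(t)$.
\item $\bs T$ is a random time change.
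\item The process $X=(X_1,\dots,X_N):=\bs Y(\bs T)$ starts at $x^0$ and stays in
$\Gamma$. For every continuous $g:\Gamma\to\R$,
\begin{equation}\label{eq:occupation}
\sum_i\int_0^{T_i(t)}g_i(Y_i(r))\,dr=\int_0^tg(X(s))\,ds.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{(i):} Call $\bs s$ \emph{balanced} if $\Lambda_i(s_i)$ does not depend on $i$. Let
$\bs s$ minimize
\[
\Phi(\bs s):=\sum_i\int_0^{s_i}\Lambda_i(r)\,dr
\]
over the simplex $\Delta_t:=\{\bs s\in\R^N_+:\sum_is_i=t\}$. If
$\Lambda_i(s_i)>\Lambda_j(s_j)$, then $s_i>0$, and moving a small amount from $s_i$ to
$s_j$ lowers $\Phi$. So $\bs s$ is balanced, and it solves \eqref{eq:balance}.

Any two balanced points $\bs s,\bs s'$ are comparable. Otherwise $s_i<s_i'$ and
$s_j'<s_j$ for some $i\ne j$, and
\begin{equation}\label{eq:compare}
\Lambda_i(s_i)\le\Lambda_i(s_i')=\Lambda_j(s_j')\le\Lambda_j(s_j)=\Lambda_i(s_i)
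\end{equation}
exhibits an element of $\Pi_i\cap\Pi_j$. Comparable points of $\Delta_t$ are equal, so
the solution is unique.

\smallskip
\emph{(ii):} Clearly $\bs T(0)=\bs 0$. For $t\le t'$, comparability gives
$\bs T(t)\le\bs T(t')$. The increments $T_i(t')-T_i(t)$ are thus nonnegative with sum
$t'-t$, so $\bs T$ is continuous. Finally, by (i),
\[
\{\bs T(t)\le\bs s\}=\Big\{\min_{\bs r\in\Delta_t,\ \bs r\le\bs s}\ \max_{i,j}
|\Lambda_i(r_i)-\Lambda_j(r_j)|=0\Big\},
\]
where $\min\emptyset=\infty$. The minimum is that of a continuous function over a
deterministic compact set, so it equals the infimum over a countable dense subset. It is
therefore $\cF_{\bs s}$-measurable.

\smallskip
\emph{(iii):} We have $X(0)=\bs Y(\bs 0)=x^0$. Let $\Lambda(t)$ be the common value of
the $\Lambda_i(T_i(t))$, and suppose that $X_j(t)>0$. Then $\Lambda_j$ is constant near
$T_j(t)$. So $c:=\Lambda(t)$ belongs to $\Pi_j$, and $\Lambda=c$ near $t$. For $i\ne j$
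we have $c\notin\Pi_i$, which has two consequences. First, $X_i(t)=0$, since otherwise
the same reasoning would put $c$ in $\Pi_i$. Second, $T_i$ is constant near $t$, since
$\Lambda_i$ takes the value $c$ only once.

Hence $X$ stays in $\Gamma$, and $dT_i$ does not charge the open set of times at which
$X$ is off the $i$-th closed edge. By a change of variables,
\[
\int_0^{T_i(t)}g_i(Y_i(r))\,dr=\int_0^tg_i(X_i(s))\,dT_i(s)=\int_0^tg(X(s))\,dT_i(s).
\]
Summing over $i$ gives \eqref{eq:occupation}, because $\sum_iT_i(s)=s$.
\end{proof}

To carry martingales through the time change, we reveal all the processes but one in
advance. Let $\cG^i_r:=\bigvee_{\bs s:\,s_i=r}\cF_{\bs s}$. Up to null sets, $\cG^i_r$
is generated by $\cF^i_r$ and a fixed $\sigma$-algebra independent of $\cF^i$. Hence
every $(\cF^i_r)$-martingale is a $(\cG^i_r)$-martingale.

\begin{lemma}\label{lem:stopping}
If $\bs\tau$ is a stopping point, then $\tau_i$ is a $(\cG^i_r)$-stopping time and
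$\cF_{\bs\tau}\subset\cG^i_{\tau_i}$. Moreover, $Z(\tau_i)$ is
$\cF_{\bs\tau}$-measurable for every continuous $(\cF^i_r)$-adapted process $Z$.
\end{lemma}

\begin{proof}
For $B\in\cF_{\bs\tau}$, with $r$ in the $i$-th place,
\[
B\cap\{\tau_i\le r\}=\bigcup_{n\ge1}B\cap\{\bs\tau\le(n,\dots,n,r,n,\dots,n)\}\in\cG^i_r.
\]
This proves the first sentence. Next,
$\{\tau_i\le r\}\cap\{\bs\tau\le\bs s\}=\{\bs\tau\le\bs s'\}\in\cF_{\bs s}$, where
$\bs s'$ is $\bs s$ with $s_i$ replaced by $r\wedge s_i$. So on $\{\bs\tau\le\bs s\}$
both $\tau_i$ and the continuous path $Z|_{[0,s_i]}$ are $\cF_{\bs s}$-measurable, and
therefore so is $Z(\tau_i)$.
\end{proof}

In particular, $X$ is adapted to $\cH_t:=\cF_{\bs T(t)}$. The next proposition is the
heart of the proof.

\begin{prop}\label{prop:mart}
For $f\in\cD$, the process $f(X(t))-f(x^0)-\int_0^tAf(X(s))\,ds$ is an
$(\cH_t)$-martingale.
\end{prop}

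\begin{proof}
Each $f_i$ belongs to $E_i$, and $T_i(t)\le t$. By Lemma~\ref{lem:stopping} and optional
stopping, $M_i^{f_i}(T_i(t))$ is a martingale for the filtration $(\cG^i_{T_i(t)})$. By
the same lemma it is adapted to the smaller filtration $(\cH_t)$, so it is an
$(\cH_t)$-martingale. Now $f(\bs y)-f(v)=\sum_i(f_i(y_i)-f_i(0))$ for $\bs y\in\Gamma$,
and $L^i(T_i(t))=\alpha_i\Lambda(t)$. Thus \eqref{eq:ito}, and \eqref{eq:occupation}
with $g=Af$, give
\[
\sum_iM_i^{f_i}(T_i(t))=f(X(t))-f(x^0)-\int_0^tAf(X(s))\,ds
-\frac{\Lambda(t)}2\sum_i\alpha_if_i'(0).
\]
The last sum is zero.
\end{proof}

It remains to identify the semigroup. The following fact is known \cite{FW93}, and it is
quoted in \cite{BZZ}. We include a proof, which also settles the role of the smooth
domain $\cD(A)$.

\begin{lemma}\label{lem:generator}
The operator $(A,\cD)$ generates a Feller semigroup $(P_t)$. No other Feller semigroup
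has a generator extending $(A,\cD(A))$.
\end{lemma}

\begin{proof}
By the Hille--Yosida theorem \cite[Chapter 4, Theorem 2.2]{EK86}, a densely defined
operator on $\cC_0(\Gamma)$ generates a Feller semigroup if it satisfies the positive
maximum principle and $\lambda-A$ is onto for $\lambda>0$. The domain $\cD$ is dense,
since it contains the smooth compactly supported functions that are constant near $v$
and near each $l_i$. Suppose that $f\in\cD$ has a maximum at a point of the $i$-th edge.
Then $f_i'=0$ there. At $v$ this holds because all the $f_j'(0)$ are nonpositive and
their weighted sum is zero. Hence $f_i''\le0$ and $Af\le0$ at that point.

Given $\lambda>0$ and $g\in\cC_0(\Gamma)$, let $w_i$ solve \eqref{eq:neumann} with
$h=g_i$. With $\varphi_i$ from Lemma~\ref{lem:phi} and $a\in\R$, put
\[
u_i:=w_i+\frac{a-w_i(0)}{\varphi_i(0)}\,\varphi_i .
\]
Then $u_i(0)=a$ and $\cL_iu_i=\lambda u_i-g_i$, so $u$ and $Au=\lambda u-g$ belong to
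$\cC_0(\Gamma)$. Since $\sum_i\alpha_i/\varphi_i(0)>0$, we can choose $a$ so that
$\sum_i\alpha_iu_i'(0)=\sum_i\alpha_i(w_i(0)-a)/\varphi_i(0)$ vanishes. Then $u\in\cD$,
and the first claim follows.

For the second claim, consider the Banach space of tuples $(f_i)$ with
$f_i,f_i',f_i''\in\cC_0(I_i)$, under the $\cC^2$ norm. Smooth tuples are dense in it,
and $\cD$ is a closed subspace of finite codimension. So $\cD$ has a finite-dimensional
complement consisting of smooth tuples. The projection onto $\cD$ along this complement
is continuous and preserves smoothness, so $\cD(A)$ is $\cC^2$-dense in $\cD$. A
generator is closed, so if it extends $(A,\cD(A))$, it extends the generator $(A,\cD)$,
and therefore equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Existence.} In view of Proposition~\ref{prop:T}, we only need to verify
\eqref{eq:markov}. Let $g\in\cC_0(\Gamma)$, $\lambda>0$ and
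$u:=(\lambda-A)^{-1}g=\int_0^\infty e^{-\lambda t}P_tg\,dt\in\cD$. By
Proposition~\ref{prop:mart} and integration by parts,
\[
e^{-\lambda t}u(X(t))+\int_0^te^{-\lambda s}g(X(s))\,ds
\]
is a bounded continuous martingale for $(\cH_t)$, hence also for $(\cH_{t+})$. Optional
stopping at $\tau$ and $\infty$ gives
$u(X(\tau))=\E[\int_0^\infty e^{-\lambda t}g(X(\tau+t))\,dt\,|\,\cH_{\tau+}]$. Thus, for
$B\in\cH_{\tau+}$ and all $\lambda>0$,
\[
\int_0^\infty e^{-\lambda t}\,\E\big[\mathbf 1_B\,P_tg(X(\tau))\big]\,dt
=\int_0^\infty e^{-\lambda t}\,\E\big[\mathbf 1_B\,g(X(\tau+t))\big]\,dt .
\]
Both expectations are bounded and continuous in $t$. By uniqueness of Laplace transforms
they coincide, which is \eqref{eq:markov}.

\smallskip
\emph{Uniqueness.} Let $\bs S$ be a random time change for which
$\widetilde X:=\bs Y(\bs S)$ is also a diffusion with starting point $x^0$ and generator
$(A,\cD(A))$. By Lemma~\ref{lem:generator} and \eqref{eq:markov}, $\widetilde X$ and $X$
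have the same law. We show that the clocks and the local times can be read off the path.

By Lemma~\ref{lem:stopping}, $S_i$ is a continuous nondecreasing family of finite
$(\cG^i_{r+})$-stopping times starting at $0$, and $Y_i$ is a continuous semimartingale
for this filtration. Such a time change preserves continuous semimartingales and
commutes with the bracket \cite[Chapter V, Proposition 1.5]{RY99}, so
$\langle\widetilde X_i\rangle=\langle Y_i\rangle\circ S_i$. We also have
$d\langle Y_i\rangle=\sigma_i^2(Y_i)\,dr$ and, almost surely for all $s$,
$L^i(s)=\lim_nn\int_0^s\mathbf 1_{\{Y_i<1/n\}}\,d\langle Y_i\rangle$
\cite[Chapter VI, Corollary 1.9]{RY99}. Changing variables, we obtain
\[
S_i(t)=\int_0^t\frac{d\langle\widetilde X_i\rangle}{\sigma_i^2(\widetilde X_i)},
\qquad
L^i(S_i(t))=\lim_{n\to\infty}n\int_0^t\mathbf 1_{\{\widetilde X_i<1/n\}}\,
d\langle\widetilde X_i\rangle .
\]
The same formulas hold for $\bs T$ and $X$. Brackets are limits in probability of sums
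of squared increments, so the law of $\widetilde X$ determines the joint law of
$\widetilde X$ and its brackets. Consequently $(S_i(t),L^i(S_i(t)))_{i\le N}$ has the
same law as $(T_i(t),L^i(T_i(t)))_{i\le N}$. In particular $\bs S(t)$ solves
\eqref{eq:balance} almost surely, and $\bs S(t)=\bs T(t)$ almost surely by
Proposition~\ref{prop:T}(i). Both processes are continuous, so they are
indistinguishable.
\end{proof}

We close by recovering the interpretation of the time change given in \cite{BZZ}.

\begin{remark}
By the proof of Proposition~\ref{prop:T}(iii), $dT_i=dt$ on $\{X_i>0\}$. Since $Y_i$
spends no time at $0$,
\[
T_i(t)=\int_0^{T_i(t)}\mathbf 1_{\{Y_i(r)>0\}}\,dr
=\int_0^t\mathbf 1_{\{X_i(s)>0\}}\,ds .
\]
So $T_i(t)$ is the time that $X$ has spent on the $i$-th edge, whether or not the $Y_i$
are recurrent.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBKM00} M.~Barlow, K.~Burdzy, H.~Kaspi and A.~Mandelbaum,
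\emph{Variably skewed Brownian motion}, Electron. Comm. Probab. 5 (2000), 57--66.

\bibitem{BPY89} M.~Barlow, J.~Pitman and M.~Yor, \emph{On Walsh's Brownian motions},
S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math. 1372, Springer, 1989,
275--293.

\bibitem{BZZ} E.~Bayraktar, J.~Zhang and X.~Zhang, \emph{Walsh spider diffusions as time
changed multi-parameter processes}, arXiv:2204.07101.

\bibitem{BMW56} M.~Beckmann, C.~B. McGuire and C.~B. Winsten, \emph{Studies in the
Economics of Transportation}, Yale University Press, 1956.

\bibitem{BP25} A.~Bobrowski and A.~Pilipenko, \emph{Analytic and stochastic description
of Brownian motions on star graphs}, arXiv:2511.20039.

\bibitem{EK86} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization
and Convergence}, Wiley, 1986.

\bibitem{FW93} M.~I. Freidlin and A.~D. Wentzell, \emph{Diffusion processes on graphs
and the averaging principle}, Ann. Probab. 21 (1993), 2215--2245.

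\bibitem{KM98} H.~Kaspi and A.~Mandelbaum, \emph{Multi-armed bandits in discrete and
continuous time}, Ann. Appl. Probab. 8 (1998), 1270--1290.

\bibitem{Ku80a} T.~G. Kurtz, \emph{The optional sampling theorem for martingales indexed
by directed sets}, Ann. Probab. 8 (1980), 675--681.

\bibitem{Ku80b} T.~G. Kurtz, \emph{Representations of Markov processes as multiparameter
time changes}, Ann. Probab. 8 (1980), 682--715.

\bibitem{Ma87} A.~Mandelbaum, \emph{Continuous multi-armed bandits and multiparameter
processes}, Ann. Probab. 15 (1987), 1527--1556.

\bibitem{MO23} M.~Martinez and I.~Ohavi, \emph{Martingale problem for a Walsh spider
process with spinning measure selected from its own local time}, arXiv:2310.19354.

\bibitem{Pi26} A.~Pilipenko, \emph{Functional limit theorems for perturbed random
walks}, arXiv:2609.17262.

\bibitem{RY99} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion},
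3rd ed., Springer, 1999.

\bibitem{Ro83} L.~C.~G. Rogers, \emph{It\^o excursion theory via resolvents},
Z. Wahrsch. Verw. Gebiete 63 (1983), 237--255.

\bibitem{Sa86} T.~S. Salisbury, \emph{Construction of right processes from excursions},
Probab. Theory Related Fields 73 (1986), 351--367.

\bibitem{Wa78} J.~B. Walsh, \emph{A diffusion with a discontinuous local time},
Ast\'erisque 52--53 (1978), 37--45.

\end{thebibliography}

\end{document}
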